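# Non-expansive maps that send the sphere onto the sphere are linear isometries: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurik recently proved that a non-expansive map $F : B_X \to B_Y$ between the closed unit balls of real Banach spaces extends to a surjective linear isometry whenever $F(S_X) \subseteq S_Y \subseteq F(B_X)$. We give a short proof whose only tools are norming functionals and Riesz's lemma. One inequality, found by maximizing a function on $\mathbb{Z}^2$, produces a surjective linear isometry $T$ that approximates $F$ near $0$. One induction then shows that $T^{-1}F$ is the identity. The proof needs no asymptotic regularity theorem, no Bishop–Phelps theorem and no integration. It also improves the bound $4\varepsilon^{1/3}$ in Kurik's rigidity lemma to the optimal $2\varepsilon/(1+\varepsilon)$.

## 1 Introduction

A metric space is called *plastic* if all of its non-expansive (1-Lipschitz) self-bijections are isometries [1]. Cascales, Kadets, Orihuela and Wingler [2] proved that strictly convex Banach spaces have plastic unit balls, and asked whether all Banach spaces do. Colbrook and Sadeghi [3] have now given a separable counterexample. On the positive side, Kurik [4] showed that a non-expansive map between unit balls is a linear isometry as soon as it carries the sphere onto the sphere, with no assumption on the geometry of the spaces. His is the only earlier proof of this theorem known to us.

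This article gives a simpler proof. We keep the outline of [4], which is to linearize $F$ at the origin and then apply a rigidity lemma. We replace the arguments for its three main steps.

- *Rigidity.* The lemma is proved in [4] through a radial extension, an approximate surjectivity estimate for the iterates of an averaged map, and the Baillon–Bruck rate of asymptotic regularity [5], [6]. We observe instead that one Picard iteration never leaves the sphere.
- *Linearization.* In [4], a one-dimensional integral average yields the derivative, and a two-dimensional one yields its additivity. We obtain both from a single three-point inequality, proved by choosing a maximum.
- *Surjectivity.* The Bishop–Phelps theorem is replaced by the triangle inequality and Riesz's lemma.

The hypothesis of the rigidity lemma, the argument for norm preservation, and the idea of testing a defect $D$ near a preimage of $-D/\|D\|$ are taken from [4]. We also borrow three classical devices. The contractions $u \mapsto (1-t)z + tHu$ are standard in fixed point theory [7]. Quadratic penalization is familiar from smooth variational principles [8]. The dyadic limit is Hyers's method [9], run toward the origin as by Gajda [10]. None of the results of these papers is assumed.

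## 2 Statements of results

All spaces are real. We write $B_X$ for the closed unit ball of $X$ and $S_X$ for its unit sphere.

**Theorem 1** (Kurik [4])**.** *Suppose that $X$ and $Y$ are Banach spaces and that $F : B_X \to B_Y$ is non-expansive, with $F(S_X) \subseteq S_Y \subseteq F(B_X)$. Then there is a surjective linear isometry $T : X \to Y$ that agrees with $F$ on $B_X$.*

**Lemma 2.** *Suppose that $X$ is a normed space, $L \geq 1$, and $H : B_X \to B_X$ is an $L$-Lipschitz map with $\|a + Ha\| = 2$ for every $a \in S_X$. Then*

$$\|x - Hx\| \leq 2\left(1 - \frac{1}{L}\right) \qquad (x \in B_X).$$

*For $L = 1$, this says that $H$ is the identity.*

Theorem 1 uses only the case $L = 1$, but the general case takes no extra work. Lemma 2 of [4] gives the bound $\min(2, 4\varepsilon^{1/3})$ for Banach spaces, where $L = 1 + \varepsilon$. A related statement for non-expansive maps on the ball of $C(K)$ appears in [11, Section 4].

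## 3 Proof of Lemma 2

By continuity, it is enough to consider $x$ with $\|x\| < 1$ and $Hx \neq x$. Prolong the segment from $Hx$ to $x$ until it meets the sphere at a point $z$. Then

$$x = (1-t)z + tHx, \qquad z \in S_X, \quad 0 < t < 1.$$

Since $\|x - Hx\| = (1-t)\|z - Hx\| \leq 2(1-t)$, it remains to show that $tL \geq 1$.

Define points of $B_X$ by

$$u_0 = z, \qquad u_{n+1} = (1-t)z + tHu_n.$$

We claim that they all lie on $S_X$. Suppose that $u_n \in S_X$. Then $\|u_n + Hu_n\| = 2$, so the Hahn–Banach theorem gives a norm-one functional $\psi$ with $\psi(u_n) = \psi(Hu_n) = 1$. The point $u_n$ has the form $(1-t)z + tw$ with $w \in B_X$ (for $n = 0$, take $w = z$), so $\psi(u_n) = 1$ forces $\psi(z) = 1$. Hence $\psi(u_{n+1}) = 1$, and $u_{n+1} \in S_X$, proving the claim.

Now $u_{n+1} - x = t(Hu_n - Hx)$, and therefore

$$0 < 1 - \|x\| \leq \|u_n - x\| \leq (tL)^n \|z - x\| \qquad (n \geq 0).$$

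Thus $tL \geq 1$. □

## 4 Proof of Theorem 1

### 4.1 $F$ preserves norms

If $F0 \neq 0$, choose $x \in B_X$ with $Fx = -F0/\|F0\|$. Then $1 + \|F0\| = \|Fx - F0\| \leq 1$, which is absurd. So $F0 = 0$, and $\|Fx\| \leq \|x\|$ on $B_X$. For nonzero $x \in B_X$ and $a = x/\|x\|$, we also have $\|Fx\| \geq \|Fa\| - \|a - x\| = \|x\|$. Hence

$$\|Fx\| = \|x\| \qquad (x \in B_X),$$

and consequently $F(S_X) = S_Y$.

### 4.2 A three-point inequality

Let $x, y, z \in B_X$ satisfy $x + y + z = 0$, and put $r = \max(\|x\|, \|y\|, \|z\|)$. We show that

$$\|Fx + Fy + Fz\| \leq 200r^2. \tag{1}$$

Write $D = Fx + Fy + Fz$. We may assume $D \neq 0$, so that $r > 0$. Choose $a \in S_X$ with $Fa = -D/\|D\|$. For any $b \in B_X$, we have $3Fb - D = (3 + \|D\|)Fb - \|D\|(Fb - Fa)$. As $F$ is non-expansive and preserves norms, this gives

$$\|b-x\| + \|b-y\| + \|b-z\| \geq \|3Fb - D\| \geq 3\|b\| + \|D\|\big(\|b\| - \|b-a\|\big). \tag{2}$$

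We need a point $b$ near $a$ at which the left side barely exceeds $3\|b\|$. The function

$$g(i,j) = \left\|\tfrac{4}{5}a + ix + jy\right\| - 10r^2(i^2 + j^2) \qquad \big((i,j) \in \mathbb{Z}^2\big)$$

tends to $-\infty$ at infinity, so it attains its maximum at some $(m,n)$. Put $w = mx + ny$ and $b = \frac{4}{5}a + w$.

From $g(m,n) \geq g(0,0)$ we get $10r^2(m^2+n^2) \leq \|b\| - \frac45 \leq \|w\|$. Hence

$$\|w\|^2 \leq 2r^2(m^2+n^2) \leq \tfrac{1}{5}\|w\|,$$

so $\|w\| \leq \frac{1}{5}$. It follows that $b \in B_X$ and $\|b\| - \|b-a\| \geq \frac{3}{5} - \frac{2}{5} = \frac{1}{5}$.

Next, compare $g(m,n)$ with the values of $g$ at $(m-1,n)$, $(m,n-1)$ and $(m+1,n+1)$. Since $-z = x + y$, we obtain

$$\begin{aligned}
\|b-x\| - \|b\| &\leq 10r^2(1-2m), \\
\|b-y\| - \|b\| &\leq 10r^2(1-2n), \\
\|b-z\| - \|b\| &\leq 10r^2(2+2m+2n).
\end{aligned}$$

The right sides add up to $40r^2$. By (2), $\frac{1}{5}\|D\| \leq 40r^2$, which is (1).

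### 4.3 Constructing the linear isometry $T$

For $x \in X$ and integers $k \geq 0$ with $2^k \geq \|x\|$, put $T_kx = (-2)^k F\big((-2)^{-k}x\big)$. Applying (1) to the triple $u, -u/2, -u/2$, where $u = (-2)^{-k}x$, gives

$$\|T_kx - T_{k+1}x\| = 2^k\|Fu + 2F(-u/2)\| \leq 200 \cdot 2^{-k}\|x\|^2.$$

Since $Y$ is complete, $Tx = \lim_k T_kx$ exists for every $x \in X$. We have $\|Tx\| = \|x\|$, and summing over $k \geq 0$ gives

$$\|Fx - Tx\| \leq 400\|x\|^2 \qquad (x \in B_X). \tag{3}$$

If $x, y, z \in X$ satisfy $x + y + z = 0$, then (1) shows that $\|T_kx + T_ky + T_kz\| = O(2^{-k})$, so $Tx + Ty + Tz = 0$. The case $z = 0$ shows that $T$ is odd, and the general case then shows that $T$ is additive. An additive map that preserves norms is continuous, hence linear. Thus $T$ is a linear isometry of $X$ into $Y$.

### 4.4 $T$ is onto

For $a \in S_X$ and $0 < s \leq 1$, inequality (3) gives

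$$\|Fa - sTa\| \leq \|Fa - F(sa)\| + \|F(sa) - T(sa)\| \leq 1 - s + 400s^2. \tag{4}$$

Take $s = \frac{1}{800}$. Since $F(S_X) = S_Y$, every point of $S_Y$ lies within $1 - \frac{1}{1600}$ of the subspace $T(X)$, which is closed because $X$ is complete. By Riesz's lemma, a proper closed subspace of a normed space admits unit vectors whose distance from it is arbitrarily close to $1$. Hence $T(X) = Y$.

### 4.5 $F$ agrees with $T$

Let $a \in S_X$ and $0 < s \leq 1$. Taking norms in $(1+s)Fa = (Fa - sTa) + s(Ta + Fa)$ and using (4), we get

$$1 + s \leq 1 - s + 400s^2 + s\|Ta + Fa\|,$$

that is, $\|Ta + Fa\| \geq 2 - 400s$. Letting $s \downarrow 0$ gives $\|Ta + Fa\| = 2$. So the non-expansive map $H = T^{-1}F : B_X \to B_X$ satisfies the hypothesis of Lemma 2 with $L = 1$. Therefore $H$ is the identity, and $F = T|_{B_X}$. □

## Use of AI

The proofs and the text were produced by an AI model. They have not been checked in a proof assistant.

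## Appendix A. Optimality of Lemma 2

The bound in Lemma 2 is attained for every $L \geq 1$. Take $X = \mathbb{R}$ and

$$H(x) = \max\big(-1,\; 1 - L(1-x)\big) \qquad (-1 \leq x \leq 1).$$

This is an $L$-Lipschitz self-map of $[-1,1]$ fixing both endpoints, so it satisfies the hypothesis of the lemma. At $x = 1 - 2/L$ we have $H(x) = -1$, and hence $|x - H(x)| = 2(1 - 1/L)$.
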